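\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\WW}{\mathcal W}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\mathrm d}

\title{Sharp Lang--Trotter Bounds in Abelian $p$-adic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
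Let $K$ be a number field of degree $n$ with Galois group $S_n$, and let $\Gamma\simeq\Z_p^D$ be the Galois group of the compositum of its $\Z_p$-extensions. We prove that an analytic subset of $\Gamma$ of dimension $d$, with $1\le d<D$, contains the Frobenius elements of only $O(X^{d/n}/\log X)$ primes of norm at most $X$. For ideals the bound is $O(X^{d/n})$, and this order is attained. The results are unconditional, and improve on what Serre's Chebotarev theorem gives under GRH. For totally complex $K$, Leopoldt's conjecture turns out to be equivalent to a square-root bound for ideals. The main input is a rigidity theorem for subvarieties of a torus whose Galois group is generated by reflections. We also reduce the fixed-trace problem for an arbitrary potentially abelian representation to its de Rham part.
\end{abstract}

\textbf{2020 Mathematics Subject Classification.} Primary 11R45; Secondary 11F80, 11R23, 11J81.

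\textbf{Keywords:} Lang--Trotter conjecture; Chebotarev density theorem; $\Z_p$-extensions; Leopoldt's conjecture; point counting.

\section{Introduction}

Let $K$ be a number field of degree $n$ with $r_2$ complex places, and let $p$ be any prime. The compositum of the $\Z_p$-extensions of $K$ has Galois group
\[
\Gamma\simeq\Z_p^D,\qquad D=r_2+1+\delta,
\]
where $\delta\ge0$. Leopoldt's conjecture for $(K,p)$ asserts that $\delta=0$. Write $[\mathfrak a]\in\Gamma$ for the Artin symbol of an ideal prime to $p$. For $C\subset\Gamma$ and $X\ge2$, put
\[
N_C(X)=\#\{\mathfrak a\subset\OO_K:\ (\mathfrak a,p)=1,\ \Nm\mathfrak a\le X,\ [\mathfrak a]\in C\},
\]
and let $\pi_C(X)$ count the prime ideals in this set. We call $C$ a \emph{$d$-parameter set} if it lies in the image of a compact $d$-dimensional $p$-adic manifold under an analytic map. By resolution of singularities \cite{Hir}, every closed analytic subset of dimension at most $d$ is such a set.

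The Lang--Trotter conjecture \cite{LT} predicts that an elliptic curve over $\Q$ has a given nonzero Frobenius trace at $O(\sqrt X/\log X)$ primes up to $X$, and specifies an asymptotic formula. For a CM curve the trace condition defines an analytic curve in a two-dimensional abelian Galois group. In that case a sieve gives the upper bound, and the asymptotic formula follows from the Hardy--Littlewood conjecture; see Wan--Xi \cite{WX}.

Serre \cite[Th\'eor\`eme 10]{Se81} treated arbitrary analytic conditions in $p$-adic Lie extensions. For a closed analytic subset of $\Gamma$ of dimension $d$, his theorem saves a power of $\log X$ unconditionally, and under GRH it gives
\begin{equation}\label{eq:serre}
\pi_C(X)\ll X^{\frac12+\frac d{2D}+\varepsilon}.
\end{equation}
A zero-free half-plane such as the one in the recent preprint \cite{Liu} can replace GRH, with a smaller saving. For hypersurfaces the exponent in \eqref{eq:serre} tends to $1$ as $D$ grows. When $C$ is a subgroup, transcendence methods give finer information \cite{Ems}.

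Yuan \cite{Yuan} recently brought $p$-adic point counting to the subject. For $p$ odd and a non-geometric representation induced from an imaginary quadratic field, he showed that a nonzero trace occurs at $O(X^\varepsilon)$ primes, and he expects finiteness. His argument does not cover fields with infinitely many units.

Our main theorem determines the exponent in Serre's problem for $\Gamma$ when $K$ is generic, in every degree and dimension. We call $K$ an \emph{$S_n$-field} if $n\ge2$ and its Galois closure has group $S_n$.

\begin{theorem}\label{thm:main}
Let $K$ be an $S_n$-field, let $p$ be a prime, and let $1\le d<D$.
\begin{enumerate}[(i)]
\item Every $d$-parameter set $C\subset\Gamma$ satisfies
\[
N_C(X)\ll_C X^{d/n},\qquad \pi_C(X)\ll_C\frac{X^{d/n}}{\log X}.
\]
\item There is a $d$-parameter set $C$ with $N_C(X)\gg X^{d/n}$.
\end{enumerate}
\end{theorem}

Neither GRH nor a transcendence conjecture is assumed. Taking $d=D-1$ gives the comparison with the Lang--Trotter scale.

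\begin{corollary}\label{cor:leopoldt}
Let $K$ be an $S_n$-field.
\begin{enumerate}[(i)]
\item Let $G$ be the Galois group of an abelian $p$-adic Lie extension of $K$, and let $C\subset G$ be a closed analytic subset with empty interior. The number of primes of norm at most $X$ with Frobenius in $C$ is $O(X^{3/4})$. It is $O(\sqrt X/\log X)$ if Leopoldt's conjecture holds for $(K,p)$.
\item If $K$ is totally complex, then Leopoldt's conjecture holds for $(K,p)$ if and only if $N_C(X)\ll_C\sqrt X$ for every $(D-1)$-parameter set $C\subset\Gamma$.
\end{enumerate}
\end{corollary}

For trace conditions we need no hypothesis on the field.

\begin{theorem}\label{thm:trace}
Let $F$ be a number field and let $\rho:G_F\to\mathrm{GL}_m(\overline\Q_p)$ be continuous, semisimple and potentially abelian. Let $\rho_{\rm dR}$ be the sum of its irreducible constituents that are de Rham at all places above $p$. Fix $r\in\overline\Q_p$, and let $\mathcal E$ be the set of unramified primes $v$ of degree one with
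\[
\tr\rho(\Frob_v)=r,\qquad \tr\rho_{\rm dR}(\Frob_v)\ne r.
\]
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$, the set $\mathcal E$ has $O_{\rho,r,\varepsilon}(X^\varepsilon)$ elements of norm at most $X$.
\item If all weights of $\rho$ are rational, then $\mathcal E$ is finite.
\item If the $p$-adic Schanuel conjecture holds, then $\mathcal E$ is finite.
\end{enumerate}
\end{theorem}

If $\rho$ is irreducible and non-geometric and $r\ne0$, then $\mathcal E$ consists of all unramified degree-one primes with trace $r$. Parts (i) and (ii) contain the main theorem of \cite{Yuan}, and (iii) addresses the finiteness expected there.

\begin{remark}[Schanuel's conjecture]
A proof of the $p$-adic Schanuel conjecture was announced by OpenAI in December 2026, as reported in \cite{VP}. We have not examined it, and we use the conjecture only as the hypothesis of Theorem~\ref{thm:trace}(iii). That argument relies on the equation having finitely many coefficients, so it does not apply to the arbitrary analytic sets of Theorem~\ref{thm:main}.
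\end{remark}

Like \cite{Yuan}, we follow the plan of Pila--Zannier \cite{PZ} and combine point counting with functional transcendence. The units are the main difficulty. The generators of the ideals counted by $N_C$ lie in a $p$-adic set whose dimension is $d+n-D$ rather than $d$, and the extra directions are spanned by logarithms of units. We show that Galois symmetry alone prevents a variety over $\Q$ with nonconstant norm from making use of these directions.

Section~\ref{sec:local} sets up the weights and the parametrization, and Section~\ref{sec:count} contains the counting lemma. Section~\ref{sec:rigidity} proves the rigidity theorem, which gives the exponent $d/n$. Section~\ref{sec:planes} controls the linear subvarieties, as is needed for the exact order. The theorems are proved in Sections~\ref{sec:analytic} and~\ref{sec:trace}.

\section{Local weights and parametrization}\label{sec:local}

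In this section $K$ is arbitrary. Put $k=\overline\Q_p$, fix $\overline\Q\subset k$, and let $\sigma_1,\dots,\sigma_n$ be the embeddings of $K$ in $\overline\Q$. An integral basis identifies $\OO_K$ with $\Z^n$, and $\OO_p=\OO_K\otimes\Z_p$ with $\Z_p^n$. Let $\|\cdot\|$ be the Euclidean norm in this basis. The embeddings extend to linear coordinates $x_1,\dots,x_n$ on $\mathbb A^n_{\overline\Q}$, and the norm form is $\Nm=x_1\cdots x_n$. We write $\one=(1,\dots,1)$ and $x^\mu=\prod x_i^{\mu_i}$.

Let $\chi:G_K\to k^\times$ be a continuous character. By class field theory it is finitely ramified, and there are a vector $a\in k^n$ and a modulus $\mathfrak m$, divisible by a large power of $p$, such that
\begin{equation}\label{eq:weight}
\chi((\alpha))=\alpha^a:=\exp\Bigl(\sum_i a_i\log\sigma_i(\alpha)\Bigr)
\end{equation}
for all totally positive $\alpha\equiv1\pmod{\mathfrak m}$. We call $a$ the \emph{weight} of $\chi$. The character is de Rham above $p$ exactly when $a\in\Z^n$; see \cite[Chapter III]{Se68} and \cite[Appendix B]{Con}. The weights of a potentially abelian representation are those of the characters in an abelian restriction of it.

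The weights of all characters lie in the $D$-dimensional space
\[
A=\Bigl\{a\in k^n:\ \sum_i a_i\log\sigma_i(u)=0\text{ for all }u\in\OO_K^\times\Bigr\},
\]
which contains $\one$. Class field theory identifies $\Gamma\otimes\Q_p$ with the quotient of $K\otimes\Q_p$ by the span of the logarithms of the units. Hence there are a basis $a_1=\one,a_2,\dots,a_D$ of $A$ and an embedding $\Gamma\subset\Q_p^D$ such that $[(\alpha)]=\Phi(\alpha)$ for $\alpha$ prime to $p$, where
\[
\Phi:\OO_p^\times\to\Q_p^D,\qquad \Phi_j=\sum_i a_{ji}\log x_i.
\]

Fix integral representatives $\fb$ of the ideal classes, prime to $p$. By Dirichlet's unit theorem, every integral ideal $\mathfrak a$ of norm at most $X$ satisfies, for one such $\fb$,
\begin{equation}\label{eq:gen}
\mathfrak a\fb=(\alpha),\qquad \alpha\in\OO_K,\qquad \|\alpha\|\le B:=c_0X^{1/n},
\end{equation}
where $c_0$ is a large constant. The point $\alpha$ determines $\mathfrak a$ once $\fb$ is fixed. If we use narrow ray classes modulo $\mathfrak m$ instead, then for $\mathfrak a$ prime to $\mathfrak m$ we may also take $\alpha$ totally positive and congruent to $1$ modulo $\mathfrak m$.

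\section{Point counting}\label{sec:count}

By a \emph{$\Q$-variety} we mean a geometrically irreducible closed subvariety of affine space that is defined over $\Q$. For subanalytic sets and their dimension theory we refer to \cite{DvdD}.

We use the $p$-adic Pila--Wilkie theorem in its block form \cite[Section 4.2]{CCL}. A block is a point, or a smooth subanalytic set lying in a smooth semialgebraic set of the same dimension. It is therefore open in a semialgebraic set, and the theorem gives the following.

\begin{theorem}[Cluckers--Comte--Loeser]\label{thm:CCL}
Let $Y\subset\Z_p^s$ be subanalytic and let $\varepsilon>0$. There is a semialgebraic family $(S_\tau)$ of subsets of $\Q_p^s$ such that, for every $H\ge2$, the rational points of $Y$ of height at most $H$ are covered by $O(H^\varepsilon)$ subsets of $Y$, each of which is open in some $S_\tau$.
\end{theorem}

To use Galois symmetry we need varieties defined over $\Q$.

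\begin{lemma}\label{lem:cover}
Let $Y$ and $\varepsilon$ be as above. For every $H\ge2$ there is a collection of $O(H^\varepsilon)$ $\Q$-varieties, of degree bounded independently of $H$, with the following property. Every rational point of $Y$ of height at most $H$ is a smooth point of some member $W$, and has a neighbourhood in $W(\Q_p)$ contained in $Y$.
\end{lemma}

\begin{proof}
It suffices to do this for all rational points of one set $S_\tau$, with boundedly many varieties of bounded degree. By \cite{Mac}, $S_\tau$ is a Boolean combination of conditions ``$f_l$ is an $e_l$-th power''. The number and the degrees of the polynomials $f_l$ over $\Q_p$ are bounded independently of $\tau$.

Start with $W=\mathbb A^s$, and treat an irreducible $W$ over $\overline\Q$ as follows. If $W$ is not defined over $\Q$, replace it by the components of its intersection with a distinct conjugate. No rational point is lost.

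If $W$ is defined over $\Q$, put it in the collection. Choose a rational polynomial $h$ of bounded degree, nonzero on $W$, which vanishes on the singular locus of $W$ and at the rational zeros of each $f_l$ that is nonzero on $W$. To see that $h$ exists, write such an $f_l$ as a combination of rational polynomials with $\Q$-linearly independent coefficients. All these polynomials vanish at the rational zeros of $f_l$, and one of them is nonzero on $W$.

A rational point of $W$ with $h\ne0$ is smooth. Near it, each $f_l|_W$ either vanishes identically or has constant class modulo $e_l$-th powers, so membership in $S_\tau$ is constant. Continue with the components of $W\cap\{h=0\}$. The dimension drops at each step, and B\'ezout's theorem bounds the number and degrees of the varieties.
\end{proof}

A $\Q$-variety of dimension $m$ and bounded degree has $O(B^m)$ integral points of size at most $B$. If it is not an affine-linear space, Pila's theorem \cite{Pila} improves this to $O(B^{m-1/2+\varepsilon})$. Both bounds are uniform in the variety.

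\section{Algebraic subvarieties and rigidity}\label{sec:rigidity}

We use the following standard fact; see \cite{Ax} and \cite[Proposition 4]{Ros}.

\begin{lemma}[Ax, Rosenlicht]\label{lem:ros}
Let $L/L_0$ be an extension of fields of characteristic zero. Suppose that $e_1,\dots,e_s\in L_0$ are linearly independent over $\Q$, that $u_1,\dots,u_s\in L^\times$, and that $\sum e_l\,\dd u_l/u_l=0$ in $\Omega_{L/L_0}$. Then every $u_l$ is algebraic over $L_0$.
\end{lemma}

For $b\in L_0^n$, let $\langle b\rangle$ be the smallest subspace of $\Q^n$ whose $L_0$-span contains $b$. We can write $b=\sum e_l\mu_l$, with the $e_l$ linearly independent over $\Q$ and with $\mu_l\in\Z^n$ spanning $\langle b\rangle$. For $y\in(L^\times)^n$ the lemma therefore gives
\begin{equation}\label{eq:hull}
\sum_i b_i\frac{\dd y_i}{y_i}=0\text{ in }\Omega_{L/L_0}
\ \Longrightarrow\ 
y^\mu\text{ is algebraic over }L_0\text{ for }\mu\in\langle b\rangle\cap\Z^n.
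\end{equation}

From here to the end of Section~\ref{sec:analytic}, $K$ is an $S_n$-field. Let $W\subset\mathbb A^n$ be a $\Q$-variety on which $\Nm$ is nonconstant, and put $L=k(W)$. For $b\in L^n$ define
\[
\omega_b=\sum_i b_i\frac{\dd x_i}{x_i}\in\Omega_{L/k}.
\]
For a set $M\subset k^n$, let $\Omega(M)$ be the $L$-span of the forms $\omega_a$ with $a\in M$.

If $M$ is a subspace of $\Q^n$, then $\dim_L\Omega(M)$ is the transcendence degree of the monomials $x^\mu$ on $W$, for $\mu\in M\cap\Z^n$. The group $\operatorname{Gal}(\overline\Q/\Q)$ preserves $W$ and induces every permutation of the $x_i$. Hence
\begin{equation}\label{eq:sym}
\dim_L\Omega(gM)=\dim_L\Omega(M)\qquad(g\in S_n).
\end{equation}

\begin{theorem}\label{thm:rigidity}
Let $k\subset L_0\subset L$ be a subfield, and suppose that $\omega_b=0$ for some nonzero $b\in L_0^n$. Then every ratio $x_i/x_j$ is algebraic over $L_0$.
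\end{theorem}

\begin{proof}
Let $\Omega_0$ be the $L$-span of $\dd L_0$. A function is algebraic over $L_0$ exactly when its differential lies in $\Omega_0$. By \eqref{eq:hull}, $\Omega(\langle b\rangle)\subset\Omega_0$.

Call a subspace $M\subset\Q^n$ \emph{dependent} if $\dim_L\Omega(M)<\dim_\Q M$. As in matroid theory, call a minimal dependent subspace a \emph{circuit}. A hyperplane $M'$ in a circuit $M$ is not dependent, so comparing dimensions gives $\Omega(M')=\Omega(M)$.

The relation $\omega_b=0$ shows that $\langle b\rangle$ is dependent, so it contains a circuit $M$. By \eqref{eq:sym}, every $gM$ is a circuit. A transposition $\tau$ fixes a hyperplane of $\Q^n$ pointwise. Thus $gM\cap\tau gM$ has codimension at most one in each of the circuits $gM$ and $\tau gM$, and
\[
\Omega(\tau gM)=\Omega(gM\cap\tau gM)=\Omega(gM).
\]
Since transpositions generate $S_n$, it follows that
\[
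\Omega\Bigl(\sum_{g\in S_n}gM\Bigr)=\Omega(M)\subset\Omega_0.
\]
The sum on the left is a nonzero $S_n$-stable subspace. It is not $\Q\one$, because $\omega_\one=\dd\Nm/\Nm\ne0$ and so $\Q\one$ is not dependent. It therefore contains every vector with coordinate sum zero, and $\dd(x_i/x_j)\in\Omega_0$.
\end{proof}

The next statement holds for subspaces with arbitrary, possibly transcendental, coordinates. This is why we need no information on the logarithms of units.

\begin{corollary}\label{cor:rank}
Let $V\subset k^n$ be a subspace. Suppose that $\one\in V$, or that $W$ is an affine-linear space not containing $0$. Then
\[
\dim_L\Omega(V)=\min(\dim W,\dim V).
\]
\end{corollary}

\begin{proof}
Suppose that $\dim_L\Omega(V)<\dim V$. We must show that $\Omega(V)=\Omega_{L/k}$. We begin with Ax's Lie derivative argument \cite{Ax}. Let $\mathcal D$ be the space of $k$-derivations of $L$ annihilated by $\Omega(V)$, and let $L_0$ be their common field of constants.

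Take a shortest $L$-linear relation $\sum c_l\omega_{v_l}=0$ among the forms attached to a basis of $V$, with one coefficient equal to $1$. The Lie derivative of $\omega_{v_l}$ along $\partial\in\mathcal D$ is $\dd(\omega_{v_l}(\partial))=0$. Hence $\sum(\partial c_l)\omega_{v_l}=0$. This relation is shorter, so every $c_l$ lies in $L_0$.

By Theorem~\ref{thm:rigidity} with $b=\sum c_lv_l$, every $\partial\in\mathcal D$ kills the ratios $x_i/x_j$. If $\one\in V$, it also kills $\Nm$, and hence each $x_i$. If $W$ is affine-linear and avoids $0$, then the ratios generate $L$. In both cases $\mathcal D=0$.
\end{proof}

We apply this to a $d$-parameter set $C$ with $1\le d<D$. The translates $C+[\fb]$ are covered by finitely many sets $\varphi(\Z_p^d)$ with $\varphi\in\Q_p\langle u_1,\dots,u_d\rangle^D$. After subdividing, we may assume that
\[
\nu=\exp\bigl(\varphi_1-\varphi_1(0)\bigr)\in\Q_p\langle u_1,\dots,u_d\rangle.
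\]
Fix one such $\varphi$, and consider the compact subanalytic set
\[
Y=\{\alpha\in\OO_p^\times:\ \Phi(\alpha)\in\varphi(\Z_p^d)\}.
\]

\begin{proposition}\label{prop:dim}
Let $W$ be a $\Q$-variety on which $\Nm$ is nonconstant. If $Y$ contains a nonempty open set $U$ of smooth points of $W(\Q_p)$, then $\dim W\le d$.
\end{proposition}

\begin{proof}
The set $U$ is Zariski dense in $W$, and $\dd\Phi_j=\omega_{a_j}$ on $U$. By Corollary~\ref{cor:rank} with $V=A$, the map $\Phi|_U$ has rank $\min(\dim W,D)$ at some point. So $\varphi(\Z_p^d)$ contains a manifold of that dimension, and $\min(\dim W,D)\le d<D$.
\end{proof}

\section{Linear subvarieties}\label{sec:planes}

Let $\WW$ be the set of affine $d$-planes $W$ over $\Q$ such that $Y\cap W(\Q_p)$ has nonempty interior in $W(\Q_p)$. The norm is nonconstant on each of them, since a nonzero rational direction has nonzero norm. Let $\Lambda_W\subset\OO_K$ be the lattice of integral vectors parallel to $W$, and let $\Delta(W)\ge1$ be its covolume. This section proves the following.

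\begin{proposition}\label{prop:planes}
For every $\varepsilon>0$, the number of $W\in\WW$ with $\Delta(W)\le H$ is $O(H^\varepsilon)$. In particular, $\sum_{W\in\WW}\Delta(W)^{-1/2}<\infty$.
\end{proposition}

Each $W\in\WW$ meets $\Z_p^n$. Choosing a $p$-adically largest Pl\"ucker coordinate of $\Lambda_W$, we can write $W$ as the graph, over $d$ of the coordinates, of an affine map with coefficients in $\Q\cap\Z_p$. Let $H(W)$ be the height of these coefficients. We first count by $H(W)$, and then compare it with $\Delta(W)$.

\begin{lemma}\label{lem:height}
The number of $W\in\WW$ with $H(W)\le H$ is $O(H^\varepsilon)$.
\end{lemma}

\begin{proof}
Fix the $d$ coordinates, and let $\psi(\theta,\cdot)$ parametrize the graph with coefficient vector $\theta\in\Z_p^s$. The set $\Theta$ of those $\theta$ for which $\psi(\theta,\cdot)$ maps some ball of $\Z_p^d$ into $Y$ is subanalytic. By Lemma~\ref{lem:cover}, it suffices to show that $\Theta$ contains no nonempty open set $U$ of smooth points of a positive-dimensional $\Q$-variety $Z$.

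Suppose that it does. There are countably many balls and $Y$ is closed. By Baire's theorem we may shrink $U$ so that $\psi(U\times U')\subset Y$ for a single ball $U'$. The Zariski closure $W'$ of $\psi(Z\times\mathbb A^d)$ is a $\Q$-variety of dimension greater than $d$, with nonconstant norm. Since $U\times U'$ is Zariski dense in $Z\times\mathbb A^d$, it contains a point at which $\psi$ is a submersion to the smooth locus of $W'$. This contradicts Proposition~\ref{prop:dim}.
\end{proof}

Let $\WW'\subset\WW$ consist of the planes that avoid $0$. Let $T=\mathbb G_m^n$ have coordinates $x_i$, and put $T^1=\ker\Nm$. For a subspace $M\subset\Q^n$, let $\pi_M:T\to T_M$ be the quotient torus with character group $M\cap\Z^n$. Write $W_M$ for the closure of $\pi_M(W\cap T)$. By Corollary~\ref{cor:rank},
\begin{equation}\label{eq:proj}
\dim W_M=\min(d,\dim M)\qquad(W\in\WW').
\end{equation}
Call $M$ \emph{rigid} if $\one\in M$ and the varieties $W_M$, for $W\in\WW'$, lie in finitely many $T^1(k)$-orbits.

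\begin{lemma}\label{lem:start}
The subspace $M_A=\sum_{a\in A}\langle a\rangle$ is rigid.
\end{lemma}

\begin{proof}
Let $W\in\WW'$. By Corollary~\ref{cor:rank}, $\Phi$ embeds some ball $U\subset W(\Q_p)$ as a $d$-dimensional submanifold of $\varphi(\Z_p^d)$. By dimension theory, $\varphi$ maps a neighbourhood of some point $u_0$ isomorphically onto an open subset of $\Phi(U)$.

Let $\mathcal K$ be the fraction field of $\Q_p\langle u\rangle\otimes k$. Taylor expansion at $u_0$ and the local isomorphism $(\Phi|_U)^{-1}\circ\varphi$ embed both $\mathcal K$ and $k(W)$ in the fraction field of $k[[u-u_0]]$. Linearly independent forms in $\Omega_{k(W)/k}$ stay independent over this field, and $\omega_{a_j}$ becomes $\dd\varphi_j$. The point $u_0$ depends on $W$. We shall construct a subfield of $\mathcal K$, independent of $W$, over which $k(W)$ is finite.

Choose a set $J$ of $d$ indices such that the $\dd\varphi_l$, $l\in J$, are independent. Write
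\[
\dd\varphi_j=\sum_{l\in J}b_{jl}\,\dd\varphi_l,\qquad b_{jl}\in\mathcal K.
\]
The $\omega_{a_l}$, $l\in J$, form a basis of $\Omega_{k(W)/k}$, so $b_{jl}\in k(W)$. Put $L_0=k(b_{jl})$. As $d<D$, there is an index $j\notin J$, and Theorem~\ref{thm:rigidity} applies to the nonzero vector $a_j-\sum_l b_{jl}a_l$. The ratios of the $x_i$ generate $k(W)$, so $k(W)$ is finite over $L_0$.

Fix a transcendence basis $\beta_1,\dots,\beta_d$ of $L_0/k$, and write $\dd\varphi_j=\sum_l e_{jl}\,\dd\beta_l$ with $e_{jl}\in\mathcal K$. As before, $e_{jl}\in k(W)$. Moreover $\log\Nm=\varphi_1$, so $\Nm=c\nu$ near $u_0$, where $c$ is one of the finitely many elements of $\Z_p^\times$ with logarithm $\varphi_1(0)$. The field $L_1=L_0(e_{jl},\nu)$ and the forms
\[
\eta_j=\sum_l e_{jl}\,\dd\beta_l\in\Omega_{L_1/k}
\]
do not depend on $W$. For each $W\in\WW'$, the field $k(W)$ is a finite extension of $L_1$ in which $\omega_{a_j}=\eta_j$ for all $j$.

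Now take two planes $W,W'$ with the same constant $c$. Embed their function fields in an algebraic closure of $L_1$, and let $x,x'$ be the resulting generic points. Then $y=x/x'$ has norm $1$, and $\sum_i a_i\,\dd y_i/y_i=0$ for all $a\in A$. By \eqref{eq:hull}, $y^\mu\in k$ for all $\mu\in M_A\cap\Z^n$. Thus $W_{M_A}$ is a $T^1(k)$-translate of $W'_{M_A}$.
\end{proof}

We now use transpositions a second time.

\begin{lemma}\label{lem:glue}
The space $\Q^n$ is rigid.
\end{lemma}

\begin{proof}
Since $D\ge2$, the only $S_n$-stable subspace containing $M_A$ is $\Q^n$.

Suppose first that $\dim M_A=D$, so that $A=M_A\otimes k$. An integral vector $\mu$ then lies in $M_A$ exactly when $\prod\sigma_i(u)^{\mu_i}$ is a root of unity for every unit $u$. This condition is Galois-invariant, so $M_A=\Q^n$ and we are done.

We may therefore assume that $\dim M_A\ge D+1\ge d+2$. Let $M_1\supset M_A$ be a maximal rigid subspace, and suppose that $M_1\ne\Q^n$. Choose a transposition $\tau$ with $M_2:=\tau M_1\ne M_1$. The planes are defined over $\Q$, and two of their projections are translates over $k$ exactly when they are so over $\overline\Q$. Hence $M_2$ is rigid, by Galois conjugation. The space $M_0=M_1\cap M_2$ contains $\one$ and has dimension at least $d+1$. We obtain a contradiction by showing that $M_1+M_2$ is rigid.

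It suffices to consider those planes for which $W_{M_1}$ and $W_{M_2}$ are $T^1(k)$-translates of fixed varieties $V_1$ and $V_2$. Replace each such $W$ by a translate with $W_{M_1}=V_1$. Then $W_{M_0}$ is a fixed variety $V_0$, and $W_{M_2}=tV_2$ for some $t\in T^1(k)$.

The stabilizer of $V_0$ in $T_{M_0}$ is finite. Otherwise it contains a one-dimensional subtorus, whose annihilator $M'\subset M_0$ satisfies $\dim M'\ge d$ and $\dim W_{M'}<d$. This is excluded by \eqref{eq:proj}. So $\pi_{M_0}(t)$ takes finitely many values. Since
\[
\ker\pi_{M_0}=\ker\pi_{M_1}\cdot\ker\pi_{M_2},
\]
a further translation of $W$ by an element of $\ker\pi_{M_1}\subset T^1$ puts $t$ in a fixed finite set.

Now $W_{M_1+M_2}$ dominates $V_0$, and it lies in the inverse image $P$ of $V_1\times tV_2$ under the finite map $T_{M_1+M_2}\to T_{M_1}\times T_{M_2}$. By \eqref{eq:proj}, both $V_1$ and $tV_2$ are generically finite over $V_0$. So the generic fibre of $P\to V_0$ is finite, and only finitely many irreducible closed subvarieties of $P$ dominate $V_0$.
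\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planes}]
By Lemma~\ref{lem:height}, it suffices to prove that
\begin{equation}\label{eq:compare}
H(W)\ll\Delta(W)^{O(1)}\qquad(W\in\WW).
\end{equation}
This is clear if $0\in W$. Otherwise Lemma~\ref{lem:glue} gives $W=\gamma W_1$, where $\gamma\in T^1(k)$ and $W_1$ belongs to a fixed finite subset of $\WW'$.

The elements of $K$ that preserve $\Lambda_{W_1}\otimes\Q$ form a subfield. It is proper because $0<d<n$, so it equals $\Q$. After extending scalars, we see that only scalars in $T(k)$ preserve the direction of $W_1$. As $0\notin W_1$, the stabilizer of $W_1$ is trivial. Thus $\gamma$ is unique and hence rational: $\gamma\in K^\times$ and $\Nm\gamma=1$.

The condition $\gamma'\Lambda_{W_1}\subset\Lambda_W\otimes\Q$ on $\gamma'\in K$ is a linear system with integer coefficients $\ll\Delta(W)^{O(1)}$, and its solution space is $\Q\gamma$. So $\gamma=s\gamma_0$ with $s\in\Q$, $\gamma_0\in\OO_K$ and $\|\gamma_0\|\ll\Delta(W)^{O(1)}$. The equation $s^n\Nm\gamma_0=1$ bounds the height of $s$, and \eqref{eq:compare} follows.
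\end{proof}

\section{Analytic conditions}\label{sec:analytic}

\begin{lemma}\label{lem:sieve}
There is $0<\eta<1/2$ with the following property. Uniformly for $W\in\WW$ with $\Delta=\Delta(W)\le B^{1/2}$, the number of $\alpha\in W\cap\OO_K$ such that $\|\alpha\|\le B$ and $(\alpha)\fb^{-1}$ is a prime ideal of norm greater than $B^\eta$ is
\[
\ll\frac{B^d}{\Delta^{1/2}\log B}.
\]
\end{lemma}

\begin{proof}
We may assume that such points exist. Let $v_1,\dots,v_d$ be a reduced basis of $\Lambda_W$. The points have the form $\alpha_0+\sum m_lv_l$, where $m\in\Z^d$ lies in a box of volume $\asymp B^d/\Delta$ with all sides $\gg B^{1/2}$.

Suppose first that $W$ is a line through $0$, so that $\alpha=mv_1$. If $(\alpha)=\fl\fb$ with $\fl\mid\ell$, then $m$ divides $\ell\Nm\fb$. By Chebyshev's estimate there are $O(B/(\Delta\log B))$ such $m$.

In all other cases, \eqref{eq:compare} provides $\alpha_1,\alpha_2\in W\cap\OO_K$ of size $\ll\Delta^{O(1)}$ that are linearly independent over $\Q$. Their ratio generates $K$. Hence
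\[
R=\Nm(v_1)\prod_{i\ne j}\bigl(\sigma_i(\alpha_1)\sigma_j(\alpha_2)-\sigma_j(\alpha_1)\sigma_i(\alpha_2)\bigr)
\]
is a nonzero integer of size $\ll\Delta^{O(1)}$.

Let $q\le B^\eta$ be a prime that does not divide $R$ and lies outside a fixed finite set. Let $g(q)$ be the number of degree-one primes $\mathfrak q\mid q$. Each condition $\alpha\in\mathfrak q$ defines an affine hyperplane for $m$ modulo $q$, and these hyperplanes are distinct because $q\nmid R$. Our points avoid all of them, so they avoid a proportion $g(q)/q+O(q^{-2})$ of the residue classes. We have
\[
\sum_{q\le z}\frac{g(q)}q=\log\log z+O(1),\qquad g(q)\le n.
\]
The box is equidistributed modulo $e\le B^{1/4}$ with relative error $O(eB^{-1/2})$. For small $\eta$, Selberg's sieve \cite{HR} therefore bounds the number of points by
\[
\ll\frac{B^d}{\Delta\log B}\prod_{q\mid R}\Bigl(1+\frac nq\Bigr)\ll\frac{B^d}{\Delta^{1/2}\log B}.\qedhere
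\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), fix $\fb$ and $\varphi$. We count the ideals whose generator \eqref{eq:gen} lies in $Y$. Lemma~\ref{lem:cover} assigns each generator to one of $O(B^\varepsilon)$ varieties $W$.

If $\Nm$ is constant on $W$, then the corresponding ideals all have the same norm, so there are $O(B^\varepsilon)$ of them. Otherwise $\dim W\le d$ by Proposition~\ref{prop:dim}. Such a $W$ has $O(B^{d-1/2+\varepsilon})$ integral points of size at most $B$ unless it belongs to $\WW$. For $W\in\WW$, a reduced basis of $\Lambda_W$ gives the bound
\[
O\bigl(B^d/\Delta(W)+B^{d-1}\bigr).
\]
Thus all but $O(B^{d-1/2+2\varepsilon})$ of the ideals come from planes $W\in\WW$ with $\Delta(W)\le B^{1/2}$.

By Proposition~\ref{prop:planes}, these planes contribute $O(B^d)$ ideals in total. By the same proposition and Lemma~\ref{lem:sieve}, they contribute $O(B^d/\log B)$ primes, apart from the $O(B^\eta)$ primes of norm at most $B^\eta$. Since $B\asymp X^{1/n}$, this proves (i).

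For (ii), let $W\subset K$ be a $\Q$-subspace of dimension $d$ containing $1$, and put $C=\Phi((W\otimes\Q_p)\cap\OO_p^\times)$. There are $\gg X^{d/n}$ elements $\alpha\in W\cap\OO_K$ with $\alpha\equiv1\pmod p$ and $|\Nm\alpha|\le X$. It remains to show that an ideal $(\alpha)$ has boundedly many generators in $W$.

Choose $c\in K^\times$ with $\operatorname{Tr}(cW)=0$. A unit $u$ with $u\alpha\in W$ satisfies
\[
\sum_i\sigma_i(c\alpha)\sigma_i(u)=0.
\]
No nonempty proper subsum vanishes. Indeed, applying transpositions to such a subsum would show that all conjugates of $c\alpha u$ are equal, and hence zero. By the theorem of Evertse--Schlickewei--Schmidt \cite{ESS}, the number of solutions up to scaling of such an equation, without vanishing subsums, is bounded in terms of $n$ and the rank of the unit group. This bounds the number of $u$ independently of $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:leopoldt}]
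The torsion-free quotient of $G$ is a direct factor of $\Gamma$. Projecting $C$ to this quotient and pulling back to $\Gamma$ gives a $(D-1)$-parameter set. If $D=1$, this set is finite, and only finitely many primes occur because $[\fl]$ determines $\Nm\fl$. Otherwise Theorem~\ref{thm:main} applies with exponent
\[
\frac{D-1}n=\frac{r_2+\delta}n.
\]
This is at most $1/2$ when $\delta=0$. In general, Waldschmidt \cite{Wal} proved that $\delta$ is at most half the unit rank $n-r_2-1$. So the exponent is at most $(n+r_2-1)/(2n)<3/4$. This proves (i).

For totally complex $K$ the exponent is $1/2+\delta/n$, and (ii) follows from the two parts of Theorem~\ref{thm:main}.
\end{proof}

\section{Fixed traces}\label{sec:trace}

We now prove Theorem~\ref{thm:trace}. Choose a finite Galois extension $F'/F$ such that $\rho|_{G_{F'}}$ is a sum of characters. Fix $\sigma\in\operatorname{Gal}(F'/F)$, and let $K$ be its fixed field, which need not be an $S_n$-field. A degree-one prime $v$ with Frobenius class that of $\sigma$ lies below a degree-one prime $\fl$ of $K$ whose Frobenius generates $G_K/G_{F'}$.

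This Frobenius permutes the $G_{F'}$-eigenspaces, and only the stable ones contribute to its trace. On a stable eigenspace $G_{F'}$ acts by scalars. Since $G_K/G_{F'}$ is cyclic, $G_K$ acts there as a sum of characters. Also, the characters of $G_{F'}$ in an irreducible constituent of $\rho$ are conjugate, so either all or none of them are de Rham. We obtain characters $\chi_j$ of $G_K$, of weights $w_j\in k^n$, such that
\[
\tr\rho(\Frob_v)=\sum_j\chi_j(\fl),\qquad
\tr\rho_{\rm dR}(\Frob_v)=\sum_{w_j\in\Z^n}\chi_j(\fl).
\]
We pass from the first sum to the second through the equation
\begin{equation}\label{eq:rational}
\sum_{w_j\in\Q^n}\chi_j(\fl)=r.
\end{equation}

Fix a common modulus $\mathfrak m$ and a narrow ray class, and write $\fl\fb=(\alpha)$ as in \eqref{eq:gen}. With $c_j=\chi_j(\fb)^{-1}$, the condition $\tr\rho(\Frob_v)=r$ becomes
\begin{equation}\label{eq:trace}
\sum_j c_j\alpha^{w_j}=r.
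\end{equation}
Discard those $\fl$ whose residue characteristic $\ell$ ramifies in $K$ or divides $\Nm(\mathfrak m\fb)$. For each $i$, choose a prime $\mathfrak L_i$ of $\overline\Q$ above $\sigma_i(\fl)$. Since $\fl$ has degree one,
\begin{equation}\label{eq:val}
\mathfrak L_i\text{ lies above }\sigma_{i'}(\fl)\quad\text{only for }i'=i.
\end{equation}

\begin{proposition}\label{prop:irrational}
Among the degree-one primes of norm at most $X$ that satisfy \eqref{eq:trace}, all but $O(X^\varepsilon)$ satisfy \eqref{eq:rational}.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:cover} to the analytic set defined by \eqref{eq:trace} near $1\in\OO_p$. The varieties that receive primes of only one residue characteristic account for $O(X^\varepsilon)$ primes. Let $W$ be any other variety, and let $\alpha$ be a generator assigned to it. Comparing $\alpha$ with a generator of another residue characteristic and using \eqref{eq:val}, we see that no monomial $x^\mu$ with $\mu\ne0$ is constant on $W$.

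Choose local parameters $t_1,\dots,t_s\in k(W)$ at $\alpha$. Then \eqref{eq:trace} holds identically in $k[[t]]$. Let $L$ be the algebraic closure of $k(W)$ in the fraction field of $k[[t]]$. It is stable under the derivations $\partial/\partial t_l$. Regard $-r$ as a term of weight zero, and group the terms by their weights modulo $\Q^n$. This gives
\[
\sum_w g_w\,x^w=0,\qquad g_w\in L\cap k[[t]],
\]
where the exponents $w$ are distinct modulo $\Q^n$ and include $0$.

We claim that these $x^w$ are linearly independent over $L$. If not, take a shortest relation, divide by one of its terms, and differentiate. The resulting relations are shorter and hence trivial. So $g\,x^a$ is constant for some $g\in L^\times$ and $a\notin\Q^n$, and therefore
\[
\frac{\dd g}g+\sum_i a_i\frac{\dd x_i}{x_i}=0\quad\text{in }\Omega_{L/k}.
\]
Write $Na=\mu_0+\sum_{l\ge1}e_l\mu_l$, where $N\ge1$ is an integer, $\mu_l\in\Z^n$, $\mu_1\ne0$, and $1,e_1,e_2,\dots$ are linearly independent over $\Q$. Lemma~\ref{lem:ros} shows that $x^{\mu_1}$ is constant, a contradiction.

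Hence $g_0=0$, and evaluation at $\alpha$ gives \eqref{eq:rational}.
\end{proof}

The next step extends the ramification argument of \cite[Section 6]{Yuan} to any number of terms.

\begin{proposition}\label{prop:rational}
All but finitely many degree-one primes that satisfy \eqref{eq:rational} also satisfy $\sum_{w_j\in\Z^n}\chi_j(\fl)=r$.
\end{proposition}

\begin{proof}
By \eqref{eq:weight}, there is an integer $N\ge1$ such that, for each rational $w_j$, we have $Nw_j\in\Z^n$ and $\chi_j((\beta))^N=\prod_i\sigma_i(\beta)^{Nw_{ji}}$ for all $\beta$ prime to $\mathfrak m$. Let $h$ be the class number, and write $\fl^h=(\beta)$. Then
\begin{equation}\label{eq:power}
\chi_j(\fl)^{Nh}=\prod_i\sigma_i(\beta)^{Nw_{ji}}.
\end{equation}
So the terms of \eqref{eq:rational} are algebraic, and we may assume that $r$ is algebraic. Discard the primes $\ell$ that divide $Nh$ or ramify in the Galois closure of $K(r)$.

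By \eqref{eq:val}, the right side of \eqref{eq:power} has valuation $Nhw_{ji}$ at $\mathfrak L_i$, where $\ell$ has valuation $1$. The inertia group $I$ at $\mathfrak L_i$ therefore acts on $\chi_j(\fl)$ through $\theta^{Nhw_{ji}}$, where $\theta:I\to\mu_{Nh}$ is the surjective tame character. This action is trivial exactly when $w_{ji}\in\Z$.

Since $I$ fixes $r$, averaging \eqref{eq:rational} over $I$ deletes precisely the terms with $w_{ji}\notin\Z$. Doing this successively for $i=1,\dots,n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
There are finitely many choices of $\sigma$ and of the ray class. Part (i) follows from Propositions~\ref{prop:irrational} and~\ref{prop:rational}, and part (ii) from Proposition~\ref{prop:rational} alone.

For (iii), the hypothesis states that if $z_1,\dots,z_s\in k$ lie in the disc of convergence of $\exp$ and are linearly independent over $\Q$, then $\Q(z_1,\dots,z_s,\exp z_1,\dots,\exp z_s)$ has transcendence degree at least $s$. Suppose that $\alpha_1,\dots,\alpha_P$ correspond to primes of distinct residue characteristics that satisfy \eqref{eq:trace} but not \eqref{eq:rational}. By Proposition~\ref{prop:rational}, it suffices to bound $P$.

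Choose integral combinations $b_1,\dots,b_e$ of the $w_j$ that form a basis of the group generated by the $w_j$ in $k^n/\Q^n$. Consider the $(n+e)P$ numbers
\begin{equation}\label{eq:logs}
\log\sigma_i(\alpha_s),\qquad \sum_i b_{li}\log\sigma_i(\alpha_s).
\end{equation}
For each $s$, equation \eqref{eq:trace} is a Laurent polynomial relation among $\alpha_s^{b_1},\dots,\alpha_s^{b_e}$, with coefficients algebraic over the field generated by $r$ and the $c_j$. Its constant term is nonzero because \eqref{eq:rational} fails. So the numbers \eqref{eq:logs} and their exponentials generate a field of transcendence degree at most $(n+e-1)P+O(1)$.

By \eqref{eq:val}, the $nP$ logarithms $\log\sigma_i(\alpha_s)$ are linearly independent over $\Q$. By hypothesis they are then algebraically independent. Let $R=\Q(b_{li})$ have transcendence degree $t$. The $R$-linear relations among these logarithms form a space of dimension at most $t$, so such a relation is determined by at most $t$ suitably chosen coefficients.

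The $\Q$-linear relations among the numbers \eqref{eq:logs} inject into this space, because the $b_l$ are independent modulo $\Q^n$. Their images have coefficients in the $\Q$-span of $1$ and the $b_{li}$. They therefore form a $\Q$-space of dimension at most $t(ne+1)$. The hypothesis now gives transcendence degree at least $(n+e)P-O(1)$, and so $P=O(1)$.
\end{proof}

\begin{remark}[Lower bounds for primes]
We do not prove a lower bound for $\pi_C(X)$ with $C$ fixed. The proof of Theorem~\ref{thm:main} shows that all but $O(X^{(d-1/2)/n+\varepsilon})$ of the primes come from the norm form restricted to rational $d$-planes. Such a bound is thus a problem of Bateman--Horn type, as it already is for CM elliptic curves.

The order $X^{d/n}/\log X$ is attained if $C$ may move in a compact family. For $t\in\Z_p^{n-d}$, let $C_t$ be the image under $\Phi$ of the elements of $\OO_p^\times$ whose last $n-d$ coordinates equal $t$. There are $\gg X/\log X$ principal primes of norm at most $X$, and their generators \eqref{eq:gen} involve $O(B^{n-d})$ values of $t$. Hence $\max_t\pi_{C_t}(X)\gg X^{d/n}/\log X$ for large $X$.
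\end{remark}

\begin{remark}[The hypotheses]
Theorem~\ref{thm:main} needs some condition on the Galois group. For $K=\Q(\zeta_5)$ we have $D=3$, and the subgroup $C\subset\Gamma$ fixed by complex conjugation has dimension one. It contains the Frobenius of every prime above a rational prime $\ell\equiv4\pmod5$ with $\ell\ne p$. So $\pi_C(X)\gg\sqrt X/\log X$, which exceeds $X^{1/4}$.

Theorem~\ref{thm:trace} needs the restriction to degree one. A character of the anticyclotomic $\Z_p$-extension of an imaginary quadratic field takes the value $1$ at every inert prime away from $p$, whatever its weight.
\end{remark}

\end{document}
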